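\documentclass{article}

\usepackage{amsthm, amsmath, amssymb, enumitem, hyperref}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}[introtheorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\Nt}{\widetilde{\mathcal{N}}}
\newcommand{\Zt}{\widetilde{Z}}
\newcommand{\Pt}{\widetilde{\mathcal{P}}}
\newcommand{\Phit}{\widetilde{\Phi}}
\newcommand{\dist}{\operatorname{dist}}

\title{Failure of Morse's shadowing theorem for Reeb flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

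\begin{document}

\maketitle

\begin{abstract}
On a closed negatively curved manifold $M$, every geodesic is shadowed by a Reeb trajectory of any fiberwise strictly convex hypersurface around the zero section of $T^*M$. This goes back to Morse. Bramham and de Pooter proved the same for star-shaped hypersurfaces that are coarsely minimal. We show that it is false for general star-shaped hypersurfaces, over every such $M$ of dimension at least three. Our examples are smooth and arbitrarily H\"older close to the unit co-sphere bundle. Almost no geodesic is shadowed, a dense set of points at infinity cannot be reached from a given point, and Morse's Lemma fails by a linear amount. The tool is a Reeb plug along a closed orbit, in which a trajectory can make progress only by first moving backwards.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Description of main results}
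Let $(M,g)$ be a closed connected Riemannian manifold of negative sectional curvature, with universal covering $\Mt$ and sphere at infinity $\partial\Mt$. We identify the unit sphere bundle $S_gM$ with the unit co-sphere bundle. The fiberwise star-shaped hypersurfaces in $T^*M$ are then the sets
\[
S_f:=\{f(v)v \mid v\in S_gM\},\qquad f:S_gM\to(0,\infty)\text{ smooth}.
\]
Each such hypersurface $S$ carries a Reeb flow $\phi_S$, and $f\equiv1$ gives the geodesic flow $\phi_g$. By a \textit{Reeb path} we mean a curve in $\Mt$ obtained by projecting a Reeb trajectory to $M$ and lifting the result. A geodesic $c:\R\to\Mt$ is \textit{shadowed} by a Reeb path $\gamma:\R\to\Mt$ if their images have finite Hausdorff distance.

Suppose that the fibers of $S$ are strictly convex, so that $\phi_S$ is a Finsler geodesic flow. Then the whole geodesic flow of $g$ reappears inside $\phi_S$, in the following sense.
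\begin{enumerate}[label=(M\arabic*)]
\item Every geodesic of $g$ is shadowed by a Reeb path.
\item There is a compact invariant set $\Lambda\subset S$ with an \textit{orbital semi-conjugacy} onto $\phi_g$. By this we mean a continuous surjection $F:\Lambda\to S_gM$, with $\pi\circ F:\Lambda\to M$ homotopic to the projection $\pi$, such that for each $z\in\Lambda$ we have $F(\phi_S^s(z))=\phi_g^{T_z(s)}(F(z))$ for some continuous surjection $T_z:\R\to\R$.
\item Every point of $\Mt$ is joined to every point of $\partial\Mt$ by a Reeb path.
\item Any two points of $\Mt$ are joined by a Reeb path that stays at uniformly bounded distance from the geodesic segment between them.
\end{enumerate}
These results are due to Morse \cite{Mor}, Klingenberg \cite{Kli} and Gromov \cite{Gro} for Riemannian metrics, and the proofs carry over to Finsler metrics. See Knieper \cite{Kni} for an account, and Boyland--Gol\'e \cite{BG} for convex Lagrangian systems. Nothing beyond convexity is needed: one uses the minimizing trajectories and ignores all others.

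Floer homology has shown that a good part of this picture is symplectic. For every star-shaped $S$ the Reeb flow has positive topological entropy (Macarini--Schlenk \cite{MS}) and exponentially many closed orbits (Heistercamp \cite{Hei}). Any two points $q,q'\in\Mt$ are joined by a Reeb path of action at most $Cd(q,q')$, see \cite[Section 4]{BdP}. There are also non-convex versions of Mather's invariant measures, due to Vichery \cite{Vic} and Viterbo \cite{Vit}. Recently Bramham and de Pooter \cite{BdP} established (M1) and (M2), with $\Lambda=S$, for Reeb flows that are \textit{coarsely minimal}. This is a minimizing condition imposed on all trajectories, and it allows non-convex fibers.

Since (M1)--(M4) require no such condition in the convex case, and since Floer homology supplies chords that behave much like minimizers, one is led to ask whether they hold for every Reeb flow. This is a basic instance of the problem of deciding which parts of the theory of minimal geodesics are symplectic; compare Schr\"oder \cite{Sch}. We show that all four statements fail in every dimension $n\ge3$.

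\begin{introtheorem}\label{T:1}
Let $(M,g)$ be a closed Riemannian manifold of negative sectional curvature and dimension at least $3$. There is a smooth fiberwise star-shaped hypersurface $S=S_f\subset T^*M$ such that no geodesic whose orbit is dense in $S_gM$ is shadowed by a Reeb path of $S$.

Given $0<\nu<1$, the function $f$ can be chosen arbitrarily close to $1$ in the H\"older norm $C^\nu$, and equal to $1$ outside an arbitrarily small neighborhood of one closed orbit of $\phi_g$.
\end{introtheorem}

Thus the geodesics that are not shadowed form a residual set. This set has full measure for every ergodic invariant measure of full support, in particular for the Liouville and Bowen--Margulis measures.

\begin{introcorollary}\label{C:2}
For this hypersurface, no compact invariant set of the Reeb flow admits an orbital semi-conjugacy onto the geodesic flow in the sense of \textnormal{(M2)}.
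\end{introcorollary}

So coarse minimality cannot be removed from the semi-conjugacy theorem of \cite{BdP}, even if one is prepared to pass to an invariant subset. Our second theorem shows that (M3) and (M4) fail as well.

\begin{introtheorem}\label{T:3}
The hypersurface in Theorem \ref{T:1} can be chosen so that the following also hold.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item For every $q\in\Mt$ there is a dense set of points in $\partial\Mt$ to which no Reeb path starting at $q$ converges.
\item There are $\kappa>0$ and pairs $q,q'\in\Mt$ at arbitrarily large distance, such that every Reeb path from $q$ to $q'$ contains a point at distance at least $\kappa\, d(q,q')$ from the geodesic segment $[q,q']$.
\item Fix $o\in\Mt$. For all $\xi$ in a residual subset of $\partial\Mt$, every Reeb path $\gamma:[0,\infty)\to\Mt$ converging to $\xi$ satisfies
\[
\limsup_{s\to\infty}\frac{d\big(\gamma(s),[o,\xi)\big)}{d\big(\gamma(s),o\big)}=1,
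\]
where $[o,\xi)$ is the geodesic ray from $o$ to $\xi$.
\end{enumerate}
\end{introtheorem}

These statements are sharp in three respects. The deviation in (b) cannot be more than linear, because of the action bound quoted above. The ratio in (c) never exceeds $1$. Finally, the H\"older norm in Theorem \ref{T:1} cannot be replaced by the $C^1$-norm: if $f$ is $C^1$-close to $1$ then the Reeb vector field is $C^0$-close to the geodesic vector field, and (M1) and (M2) follow from the topological stability of Anosov flows \cite{KM}.

A difference of another kind between Finsler and Reeb flows, concerning the size of the volume-normalized entropy, was found by Abbondandolo, Alves, Sa\u{g}lam and Schlenk \cite{AASS}.

Our construction needs $\dim M\ge3$ in an essential way. We do not know whether (M1)--(M4) hold for all Reeb flows over surfaces.

\subsection{Outline of the proof}
We fix a closed geodesic with axis $A\subset\Mt$ and modify the geodesic flow in a thin flow box, through which the stable manifold of the closed orbit passes. All our results follow from one property of the new flow, Theorem \ref{T:retreat}: a Reeb path that starts away from $A$ and advances a large distance $N$ along $A$ must retreat a distance $\kappa N$ behind its starting point on the way.

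The modification is modelled on Wilson's plug \cite{Wil}, in which a trap is followed by its mirror image, so that the trajectories which escape the trap resume their old course. Hamiltonian plugs go back to Ginzburg \cite{Gin} and Herman. For Reeb flows, traps and half-plugs were studied by Cieliebak \cite{Cie}, Geiges--R\"ottgen--Zehmisch \cite{GRZ1} and Kerman \cite{Ker}, and as in \cite{GRZ1} we use a torus symmetry to control all trajectories. The mirror image of a Reeb trap is, however, not a Reeb flow, see \cite{GRZ2,Ker}. Indeed, reversing the rotation on the trapping set makes its action negative.

The first step, in Section \ref{S:plug}, is to get around this by using a flow box with a circle factor parallel to the closed geodesic. Motion along this circle also carries action, and can pay for rotation in either sense. Our trapping set is a family of invariant sets, indexed by $x$ in an interval slightly larger than $[-1,1]$. On these, the rotation speed is proportional to $-x$ and the speed along the circle is $1+x$. The first speed is odd in $x$, and this gives the mirror property on the stable manifold. The second is negative at the entrance but positive on average. So a trajectory that spends a long time in the plug first retreats, and then recovers its loss. Two such plugs together trap the entire stable manifold.

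The second step, in Section \ref{S:retreat}, is to control all trajectories, including those that return to the plug many times. Because each passage recovers its loss, a Reeb path becomes a quasi-geodesic when its passages are replaced by geodesic segments. Morse's Lemma then shows that the only way to advance far along $A$ is to spend a proportionally long time in the plug belonging to $A$.

In the third step, Section \ref{S:main}, we apply this to geodesics that follow translates of $A$ for longer and longer times.

\subsection{A word on notation}
Throughout, $n=\dim M\ge3$ and $m:=n-2\ge1$. The deck group of $\Mt$ is $\Gamma$, the distance in $\Mt$ is $d$, and all foot point projections are called $\pi$. We write $\dist$ for the distance in other spaces, with respect to any fixed Riemannian metric or its lift to a covering. Geodesics have unit speed. Reeb time is denoted by $s$, while $t$ is always a space coordinate along the closed geodesic. The letters $C$ and $\kappa$ stand for large and small positive constants that may change from line to line.

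\section{Basic notions}

\subsection{Reeb flows on graphs}
The symplectization of a manifold with contact form $\alpha$ is its product with $(0,\infty)\ni\rho$. It has the Liouville form $\Theta=\rho\alpha$ and the Liouville vector field $Y=\rho\partial_\rho$. On a graph $\{\rho=f\}$ the form $\Theta$ restricts to $f\alpha$. If $G$ is a local defining function of the graph, and $X_G$ is given by $-dG=d\Theta(X_G,\cdot)$, then $\Theta(X_G)=dG(Y)$. Hence the Reeb vector field of the graph is
\begin{equation}\label{E:Reeb}
X_G/dG(Y).
\end{equation}
Let $\lambda$ be the standard contact form on $S_gM$. We regard the Reeb flow of $S_f$ as the Reeb flow of $f\lambda$ on $S_gM$. This does not affect foot points.

\subsection{Projection onto an axis and Morse's Lemma}
We fix a prime closed geodesic of $M$ that preserves orientation, and call its length $\ell$. Such a geodesic exists also when $M$ is not orientable. Otherwise the prime closed geodesics of the orientation cover would be the lifts of the doubles of those of $M$, and so would have half the exponential growth rate. But both rates equal the volume entropy of $\Mt$, which is positive \cite{Mar}.

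Let $a:\R\to\Mt$ be a lift of this geodesic, $A:=a(\R)$ and $a^+:=a(+\infty)$. Let $\Delta_a\in\Gamma$ be the element with $\Delta_a a(t)=a(t+\ell)$. The stabilizers of $A$ and of $a^+$ in $\Gamma$ both equal $\langle\Delta_a\rangle$. The translates of $A$ form a locally finite family, and distinct translates have no common end point.

Define $\sigma:\Mt\to\R$ by letting $a(\sigma(q))$ be the point of $A$ nearest to $q$. The function $\sigma$ is $1$-Lipschitz and tends to $+\infty$ at $a^+$, and the function $d(\cdot,A)$ is convex. The \textbf{advance} of a path from $q$ to $q'$ is the number $\sigma(q')-\sigma(q)$. There is $K\ge1$ with the following properties.
\begin{enumerate}[label=(G\arabic*)]
\item If $|\sigma(q')-\sigma(q)|\ge K$, then $[q,q']$ passes within distance $K$ of both $a(\sigma(q))$ and $a(\sigma(q'))$.
\item The values of $\sigma$ on $[q,q']$ lie within $K$ of the interval between $\sigma(q)$ and $\sigma(q')$.
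\item If $\Delta\in\Gamma$ and $\Delta A\ne A$, then $\sigma(\Delta A)$ has diameter at most $K$.
\end{enumerate}
The first two are standard consequences of the thinness of geodesic quadrilaterals, see \cite{CDP}. For (G3), note that by (G1) a translate with a large projection comes close to $A$. Up to powers of $\Delta_a$ only finitely many translates do so. Each of them has bounded projection, because it shares no end point with $A$.

We use Morse's Lemma in its local form, see \cite[Chapter 3]{CDP}.

\begin{lemma}[Morse's Lemma for local quasi-geodesics]\label{L:Morse}
There are $L_0,R>0$, depending only on $g$, with the following property. Consider a compact path in $\Mt$ such that every subpath of length $l<L_0$ has end points at distance at least $l-4$. Then the path is within Hausdorff distance $R$ of the geodesic segment joining its end points.
\end{lemma}

\subsection{A flow box along the stable manifold}
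Let $B(q):=\lim_{u\to\infty}\big(u-d(q,a(u))\big)$ be the Busemann function of $a^+$, so that $B(a(t))=t$. The unit vectors pointing to $a^+$ form the weak stable manifold $W^s\subset S_g\Mt$. It is a smooth, closed, embedded submanifold, and it is the graph of the gradient of $B$. In particular $\lambda=d(B\circ\pi)$ on $W^s$.

Put $\T:=\R/\ell\Z$, and let $\beta$ be the Liouville form of $T^*\Sph^m$. On $\T\times(0,\infty)\times T^*\Sph^m$ we call the first two coordinates $t$ and $I$. The form $d\big(I(dt+\beta)\big)$ is symplectic, and
\[
Z:=\T\times\{1\}\times\Sph^m
\]
is Lagrangian, where $\Sph^m$ is the zero section. A \textbf{standard neighborhood} of $Z$ is a set
\[
\cN=\T\times[1-\epsilon,1+\epsilon]\times Q,
\]
where $0<\epsilon\le1/10$ and $Q\subset T^*\Sph^m$ is a closed disc bundle. We write $\Zt$ and $\Nt$ for the coverings obtained by replacing $\T$ with $\R$.

\begin{lemma}\label{L:box}
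Let $O\subset S_gM$ be a neighborhood of the closed orbit. There are a standard neighborhood $\cN_0$ and a local diffeomorphism $\Phi:\R\times\cN_0\to S_gM$, with a lift $\Phit:\R\times\Nt_0\to S_g\Mt$ that turns $t\mapsto t+\ell$ into $\Delta_a$, such that the following hold. Here $q(x,z):=\pi\Phit(x,z)$, and $t$ is the first coordinate of $z$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\Phi^*\lambda=dx+I(dt+\beta)$. In particular the curves $x\mapsto\Phi(x,z)$ are orbits of $\phi_g$.
\item $\Phit$ maps $\R\times\Zt$ diffeomorphically onto $W^s\setminus\dot a(\R)$. The map $\Phi$ is injective on $\R\times Z$, and $\Phi([0,1]\times Z)$ lies in the interior of $O$.
\item For $z\in\Zt$ we have $B(q(x,z))=t+x$ for all $x$, and $d(q(x,z),a(t+x))\le1/2$ for $x\ge0$. Moreover $d(q(x,z),A)\to\infty$ as $x\to-\infty$, uniformly in $z\in\Zt$.
\end{enumerate}
\end{lemma}

\begin{proof}
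Let $0<d_0\le1/4$. The normal bundle of the closed geodesic is trivial. Hence the normal exponential map identifies $\Zt\cong\R\times\Sph^m$ equivariantly with the hypersurface $\{d(\cdot,A)=d_0\}$, in such a way that $t=\sigma$. Along a geodesic asymptotic to $a^+$ and different from $A$, the function $d(\cdot,A)$ is positive and convex and tends to $0$. So it has negative derivative and decreases from $\infty$ to $0$. Therefore each such geodesic crosses the hypersurface exactly once, transversally.

For $z\in\Zt$ take the geodesic towards $a^+$ through the corresponding point, and let $\tilde\iota(z)$ be its velocity vector at the place where $B=t$. Then $\tilde\iota^*\lambda=dt$, and $(x,z)\mapsto\phi_g^x(\tilde\iota(z))$ is a diffeomorphism onto $W^s\setminus\dot a(\R)$. The foot point of $\tilde\iota(z)$ is within $2d_0$ of $a(t)$, and the distance between asymptotic geodesics does not increase. This gives (iii), where the last assertion uses convexity and the compactness of $Z$. As the stabilizer of $a^+$ is $\langle\Delta_a\rangle$, the induced map $\R\times Z\to S_gM$ is injective. For small $d_0$ it sends $[0,1]\times Z$ into the interior of $O$.

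It remains to extend this map. Let $\iota:Z\to S_gM$ be induced by $\tilde\iota$, and choose a hypersurface $\Xi\supset\iota(Z)$ transverse to the flow. Then $\iota(Z)$ is Lagrangian in $(\Xi,d\lambda)$. By Weinstein's neighborhood theorem \cite{Wei}, $\iota$ extends to a symplectic embedding of a standard neighborhood $\cN_0$ into $\Xi$. The form $\iota^*\lambda-I(dt+\beta)$ is closed and pulls back to zero on $Z$. So it equals $d\varphi$ for a function $\varphi$ that vanishes on $Z$. Now set $\Phi(x,z):=\phi_g^{x-\varphi(z)}(\iota(z))$.
\end{proof}

\section{A Reeb plug with a circle factor}\label{S:plug}
In this section we prove the following. Along a trajectory we always lift $t$ to a real valued function.

\begin{proposition}\label{P:plug}
Let $\cN$ be a standard neighborhood of $Z$, and equip $[0,1]\times\cN$ with the contact form $\alpha=dx+I(dt+\beta)$. For all small $\eta>0$ there is a smooth positive function $f_\eta$ on $[0,1]\times\cN$, equal to $1$ near the boundary, with $|f_\eta-1|\le\eta$ and with $|df_\eta|$ bounded independently of $\eta$, such that the following holds. There are $\kappa,C>0$, depending on $\eta$, so that every Reeb trajectory $[0,\tau]\to[0,1]\times\cN$ of $f_\eta\alpha$ starting on $\{x=0\}$ satisfies
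\begin{equation}\label{E:P1}
\min_{0\le s\le\tau}t(s)\le t(0)-\kappa\tau+C.
\end{equation}
If the trajectory ends at a point $(1,z)$, then also
\begin{align}
t(\tau)&\ge t(0)-1,\label{E:P2}\\
\dist(z,Z)&\ge\kappa e^{-C\tau}.\label{E:P3}
\end{align}
\end{proposition}

Near the boundary the Reeb vector field is $\partial_x$. So trajectories enter only through $\{x=0\}$ and leave only through $\{x=1\}$.

\subsection{The elementary plug}
Let $\beta_0=\frac12\sum(u_j\,dv_j-v_j\,du_j)$ be the radial Liouville form on $\CC^m$. Fix $h,\varrho>0$ and $0<\epsilon\le1/10$. Consider
\[
\cE:=[-2,2]\times\T\times[1-\epsilon,1+\epsilon]\times\{w\in\CC^m\mid|w|\le2\varrho\},\qquad\alpha_0:=h\,dx+I(dt+\beta_0),
\]
with coordinates $(x,t,I,w)$.

\begin{lemma}\label{L:elementary}
There is $C_0>0$ such that for all small $\eta>0$ there is a smooth function $f_\eta$ on $\cE$, equal to $1$ near $\partial\cE$, with $|f_\eta-1|\le\eta$ and $|df_\eta|\le C_0$, for which the Reeb trajectory of $f_\eta\alpha_0$ starting at any point $(-2,t_0,I,w)$ behaves as follows.
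\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If $I=1$ and $|w|=\varrho$, it stays in $\cE$ forever. Otherwise it reaches a point $(2,t_1,I_1,w_1)$.
\item In the latter case $I_1=I$ and $t_1\ge t_0-C_0\eta$. If $I=1$ then also $w_1=w$.
\item If it stays in $\cE$ during $[0,\tau]$, then \eqref{E:P1} holds, with constants that depend on $\eta$ but not on the trajectory or on $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct the graph of $f_\eta$ in the symplectization, in five steps. Until Step 5 no constant depends on $\eta$.

\bigskip
\textsc{Step 1:} In this step we define the hypersurface.
\medskip

In terms of $P:=\rho I$ and $\zeta:=\sqrt{\rho I}\,w$ the Liouville form is
\[
\Theta=h\rho\,dx+P\,dt+\beta_0(\zeta).
\]
Put $J:=|\zeta|^2/\varrho^2$. All functions below depend only on $(\rho,x,P,J)$, and partial derivatives refer to these variables. On such functions $Y$ acts as $\rho\partial_\rho+P\partial_P+J\partial_J$. Set
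\[
y=(y_1,y_2):=(P-1,\,J-P),\qquad r:=|y|,\qquad E:=y_1-xy_2 .
\]
Let $\delta:=1/100$, and choose an even smooth function $b(x)\ge0$ whose zero set is $[-1-\delta,1+\delta]$. Define $U(x,y)$ to be the unique real solution of
\begin{equation}\label{E:cubic}
U^3+\big(r^2+b(x)\big)U+E=0,
\end{equation}
and put $D:=3U^2+r^2+b(x)$. The function $U$ is continuous. It is smooth where $D>0$, that is, outside
\[
\Sigma:=\{y=0,\ |x|\le1+\delta\}.
\]
Choose a smooth cut-off $\chi(x,y)=\chi_1(x)\chi_2(y)$ with $0\le\chi_i\le1$ as follows. The function $\chi_1$ is even, equals $1$ near $[-1-\delta,1+\delta]$, and has support in $(-1-2\delta,1+2\delta)$. The function $\chi_2$ equals $1$ near $0$ and has support in $\{r<\epsilon\}$. Our hypersurface is the zero set of
\[
G:=\rho-1-\eta V,\qquad V:=\chi U .
\]

\bigskip
\textsc{Step 2:} In this step we show that $\{G=0\}$ is the graph of a smooth function $f_\eta$ with the stated bounds.
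\medskip

For $|x|\le2$, equation \eqref{E:cubic} and the definition of $E$ give
\begin{equation}\label{E:basic}
|U|^3\le|E|\le|U|D\le D^{3/2},\qquad |E|\le3r .
\end{equation}
In particular $|U|\le1$ on the support of $\chi$. Outside $\Sigma$ we have $D\,dU=-dE-U\,d(r^2+b)$, and therefore
\[
-D\,\partial_PU=1+x+2U(y_1-y_2),\qquad -D\,dU(Y)=1+E+2U(y_1+r^2).
\]
In the first identity $|2U(y_1-y_2)|\le3U^2+r^2\le D$. The right hand side of the second lies in $[1/3,2]$ when $r\le1/10$. So outside $\Sigma$,
\begin{equation}\label{E:dV}
\Big|\partial_PV+\frac{(1+x)\chi}{D}\Big|\le C,\qquad \frac{\chi}{3D}-C\le-dV(Y)\le\frac{2\chi}{D}+C,\qquad|dV|\le C\Big(1+\frac\chi D\Big),
\end{equation}
where the last bound refers to the region $1/2\le\rho\le2$. For small $\eta$ we conclude that on $\{G=0\}\setminus\Sigma$
\begin{equation}\label{E:transverse}
\frac12+\frac{\eta\chi}{3D}\le dG(Y)\le2+\frac{2\eta\chi}{D},\qquad|dG|\le C\,dG(Y).
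\end{equation}
Near $\Sigma$ we have $\chi=1$. Since the cubic in \eqref{E:cubic} is strictly increasing, $G$ has the same sign there as the smooth function
\[
\widehat G:=u^3+(r^2+b)u+E,\qquad u:=(\rho-1)/\eta .
\]
At the points of $\{G=0\}\cap\Sigma$ we have $u=0$ and $P=J=1$, so
\begin{equation}\label{E:onSigma}
d\widehat G=(1+x)\,dP-x\,dJ,\qquad d\widehat G(Y)=1 .
\end{equation}
Hence $\{G=0\}$ is a smooth hypersurface transverse to $Y$. Along each flow line of $Y$ the continuous function $G$ passes from negative to positive values at every zero. It is negative for $\rho<1-\eta$ and positive for $\rho>1+\eta$. So there is exactly one zero on each flow line, and $\{G=0\}$ is the graph of a smooth function $f_\eta$ with $|f_\eta-1|\le\eta$.

The second inequality in \eqref{E:transverse} bounds $|df_\eta|$ independently of $\eta$ on a dense set, hence everywhere. Finally, $f_\eta=1$ wherever $\chi$ vanishes at $\rho=1$, and this includes a neighborhood of $\partial\cE$.

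\bigskip
\textsc{Step 3:} In this step we derive the equations of motion, and prove (a) and the claims about $I_1$ and $w_1$.
\medskip

We use \eqref{E:Reeb}. The defining functions $G$ and $\widehat G$ do not depend on $t$, and depend on $\zeta$ only through $J$. So $P$ and $J$, and with them $y$, are constant along trajectories, and $\zeta(s)=e^{i\vartheta(s)}\zeta(0)$ for a real function $\vartheta$. Outside $\Sigma$ the coordinate $x$ is strictly increasing, and
\begin{equation}\label{E:motion}
\frac{ds}{dx}=h\,dG(Y),\qquad\frac{dt}{dx}=-h\eta\,\partial_PV,\qquad\frac{d\vartheta}{dx}=-\frac{2h\eta}{\varrho^2}\,\partial_JV .
\end{equation}
On $\{G=0\}\cap\Sigma$ we have $\dot x=0$ and $\dot t=1+x$ by \eqref{E:onSigma}, so this set is invariant.

A trajectory starting at $x=-2$ has $y=0$ precisely if $I=1$ and $|w|=\varrho$. It cannot then reach $\Sigma$, so it satisfies $x<-1-\delta$ forever. If $y\ne0$, then $ds/dx$ is bounded along the trajectory, which therefore reaches $x=2$. This proves (a).

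At $x=\pm2$ we have $\rho=1$ and $P=I$, so $I_1=I$. Now let $I=1$, so that $y_1=0$. On $\{y_1=0\}$ the function $E$ is odd in $x$, while $b$ and $\chi$ are even. So $V$ and $\partial_JV=\partial_{y_2}V$ are odd in $x$ there. By \eqref{E:motion} the total change of $\vartheta$ is zero, and $w_1=w$.

\bigskip
\textsc{Step 4:} In this step we show that $t_1\ge t_0-C_0\eta$.
\medskip

We may assume $0<r<\epsilon$, since $t$ is constant when $r\ge\epsilon$. We claim that for every interval $X\subset[-2,2]$
\begin{equation}\label{E:integrals}
\int_X\frac{dx}{D}\le12\,|X|^{1/3}r^{-2/3},\qquad\text{and that}\qquad\frac1D\ge\frac18\,r^{-2/3}\quad\text{for }|x|\le1+\delta .
\end{equation}
The second inequality holds because there $D\le3(3r)^{2/3}+r^2$, by \eqref{E:basic}. For the first we use $D\ge|y_1-xy_2|^{2/3}$. If $|y_2|\ge r/4$, the integral is at most $(r/4)^{-2/3}\cdot6(|X|/2)^{1/3}$, which is the stated bound. If $|y_2|<r/4$, then $|y_1-xy_2|\ge r/4$ on $[-2,2]$. The integral is then at most $(r/4)^{-2/3}|X|$, which is smaller because $|X|\le4$.

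The function $(1+x)\chi_1/D$ is negative only on $[-1-2\delta,-1]$, where $|1+x|\le2\delta$. So \eqref{E:integrals} gives
\[
\int_{-2}^2\frac{(1+x)\chi_1}{D}\,dx\ \ge\ \Big(\frac18\int_{-1}^1(1+x)\,dx-12(2\delta)^{4/3}\Big)r^{-2/3}\ \ge\ 0 .
\]
By \eqref{E:dV} and \eqref{E:motion} it follows that $t_1-t_0\ge-Ch\eta$. This completes (b).

\bigskip
\textsc{Step 5:} In this step we prove (c). Constants may now depend on $\eta$.
\medskip

Along the trajectory put $\mu(x):=\int_{-2}^x\chi/D$, and let $x_\tau$ be the value of $x$ at time $\tau$. By \eqref{E:transverse} and \eqref{E:motion},
\[
\tau\le C\mu(x_\tau)+C .
\]
Let $x_*:=-1-\delta/2$. For $x\le x_*$ we have $1+x\le-\delta/2$. So by \eqref{E:dV} and \eqref{E:motion}, when the trajectory is at such a position $x$,
\[
t\le t_0-\kappa\mu(x)+C .
\]
If $x_\tau\le x_*$ we take $x=x_\tau$, and (c) follows. If $x_\tau>x_*$ then $y\ne0$, and \eqref{E:integrals} gives
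\[
\mu(x_\tau)\le20\,\chi_2(y)\,r^{-2/3},\qquad\mu(x_*)\ge\frac{\delta}{16}\,\chi_2(y)\,r^{-2/3}.
\]
Hence $\mu(x_\tau)\le C\mu(x_*)$, and (c) follows by taking $x=x_*$.
\end{proof}

\subsection{Proof of Proposition \ref{P:plug}}
The elementary plug traps a sphere in $\CC^m$. We first cover the zero section of $T^*\Sph^m$ by two such spheres.

There is a symplectomorphism $\CC\to T^*\R$ that takes an arc of the circle of radius $m^{-1/2}$ onto an interval in the zero section. One obtains it by writing the arc as a graph and applying a shear. The product of $m$ copies is a symplectomorphism $\CC^m\to T^*\R^m$ under which the image of the unit sphere contains a cube in the zero section. Choose two charts $\R^m\to\Sph^m$ for which the two images of this cube cover $\Sph^m$. Composing with their cotangent lifts, we get symplectic embeddings $\Psi_1,\Psi_2:\CC^m\to T^*\Sph^m$ such that the two images of the unit sphere cover the zero section.

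Write $\Psi_i^*\beta=\beta_0+d\varphi_i$. Using multiplication in the fibers, put
\[
\psi_i(w):=\varrho^2\cdot\Psi_i(w/\varrho),\qquad k_i(w):=\varrho^2\varphi_i(w/\varrho),\qquad|w|\le2\varrho .
\]
Then $\psi_i^*\beta=\beta_0+dk_i$, and the two spheres $\psi_i(\{|w|=\varrho\})$ still cover the zero section. Fix $\varrho$ so small that $\psi_i$ takes values in the interior of $Q$ and $|k_i|\le1/8$. For $i=1,2$ the embedding
\[
\cE\to[0,1]\times\cN,\qquad(x,t,I,w)\mapsto\Big(\frac{x+4i-2}{8},\ t-k_i(w),\ I,\ \psi_i(w)\Big)
\]
pulls $\alpha$ back to $\alpha_0$ with $h=1/8$. The two images lie in the halves $\{x\le1/2\}$ and $\{x\ge1/2\}$. We transplant the function of Lemma \ref{L:elementary} to both images and extend it by $1$. This defines $f_\eta$, with the required bounds.

A trajectory that crosses one half loses at most $C_0\eta+1/4$ in the coordinate $t$. This gives \eqref{E:P2} for small $\eta$.

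To prove \eqref{E:P1}, let $\tau_1$ and $\tau_2$ be the times spent in the two halves, so that $\tau=\tau_1+\tau_2$. Lemma \ref{L:elementary}(c) and the boundedness of $\dot t$ give
\[
\min t-t(0)\le-\kappa\tau_1+C\qquad\text{and}\qquad\min t-t(0)\le C\tau_1-\kappa\tau_2+C .
\]
These bounds also hold if the trajectory misses the image of $\cE$ in one of the halves, as it then spends time at most $1/2$ there. A convex combination, with small weight on the second inequality, yields \eqref{E:P1}.

For \eqref{E:P3} we first show that no trajectory runs from $\{x=0\}$ to $\{1\}\times Z$. By Lemma \ref{L:elementary}(b), such a trajectory would have $I=1$ at $x=0,\frac12,1$, and its $Q$-coordinate at these three places would be one and the same point of the zero section. That point lies on one of the two spheres. By Lemma \ref{L:elementary}(a) the trajectory could not have crossed the corresponding half.

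So for $z_0\in Z$ the backward trajectory of $(1,z_0)$ stays in $[0,1]\times\cN$ forever. It therefore avoids a fixed collar of $\{x=0\}$, on which the Reeb vector field is $\partial_x$. Now suppose that the backward trajectory of $(1,z)$ reaches $\{x=0\}$ after time $\tau$. At that moment the distance between the two trajectories is at least the width of the collar. By Gronwall's inequality it is at most $Ce^{C\tau}\dist(z,z_0)$. This proves \eqref{E:P3}, and with it the proposition. \qed

\section{Reeb paths must retreat in order to advance}\label{S:retreat}

\subsection{Construction of the hypersurface}\label{S:construction}
Let $K$, $L_0$, $R$ and $\Phi$ be as in Section 2, and put $R':=K+2R$. Choose $L$ with
\[
L\ge L_0,\qquad L>2R'+K+2,\qquad d(q(-L,z),A)>R+2\quad\text{for all }z\in\Zt .
\]
Next choose a standard neighborhood $\cN\subset\cN_0$ so small that the following hold for all $z\in\Nt$.
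\begin{enumerate}[label=(N\arabic*)]
\item $\Phi$ embeds $[-L,L+1]\times\cN$, and $\Phi([0,1]\times\cN)\subset O$.
\item $d(q(x,z),a(t+x))\le1$ for $0\le x\le L+1$.
\item $|B(q(x,z))-(t+x)|\le1$ for $-L\le x\le L+1$.
\item $d(q(-L,z),A)>R+1$.
\item $\dist(z,\Zt)\le C\dist(\Phit(1,z),W^s)$.
\end{enumerate}
This is possible by Lemma \ref{L:box} and the compactness of $Z$. For (N5) we use that the local diffeomorphism $\Phit$ carries $\R\times\Zt$ onto an open subset of the closed embedded submanifold $W^s$.

Now apply Proposition \ref{P:plug} to $\cN$. Define $f:=f_\eta\circ\Phi^{-1}$ on $\Phi([0,1]\times\cN)$ and $f:=1$ elsewhere, and set $S:=S_f$. The bounds on $f_\eta-1$ and $df_\eta$ give
\begin{equation}\label{E:Holder}
\|f-1\|_{C^\nu}\le C\eta^{1-\nu},
\end{equation}
with $C$ independent of $\eta$. From now on $\eta$ is fixed, as small as we please. In this section we show:

\begin{theorem}\label{T:retreat}
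There are $\kappa_*,C_*>0$ with the following property. Let $\gamma:[0,T]\to\Mt$ be a Reeb path of $S$ with $d(\gamma(0),A)>1$ and with advance $N\ge C_*$. Then there is $s\in[0,T]$ such that
\[
d(\gamma(s),A)\le1\qquad\text{and}\qquad\sigma(\gamma(s))\le\sigma(\gamma(0))-\kappa_*N .
\]
\end{theorem}

\subsection{Straightening a Reeb path}
Let $\Pt\subset S_g\Mt$ be the interior of $\Phit([0,1]\times\Nt)$. We call its translates $\Delta\Pt$ \textbf{plugs}. They are pairwise disjoint, and there is one for each translate $\Delta A$. We say that a Reeb path is in a plug if the underlying trajectory is. By (N2), a Reeb path in $\Delta\Pt$ is within distance $1$ of $\Delta A$.

The maximal pieces of a Reeb path outside all plugs are geodesic segments, which we call its \textbf{free segments}. By (N1), a free segment between two passages through plugs has length at least $L$. If a compact Reeb path $\gamma$ begins and ends outside the plugs, we replace each passage through a plug by the geodesic segment with the same end points. We call these segments \textbf{shortcuts}, and denote the resulting path by $\hat\gamma$.

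\begin{lemma}\label{L:straight}
Every subpath of $\hat\gamma$ is within Hausdorff distance $R$ of the geodesic segment joining its end points. Moreover, a Reeb path that has left a plug never enters the same plug again.
\end{lemma}

\begin{proof}
Consider a passage, which after a deck transformation goes from $\Phit(0,z)$ to $\Phit(1,z')$. Let $t$ and $t'$ be the first coordinates of $z$ and $z'$. By \eqref{E:P2} we have $t'+1-t\ge0$, so by (N2) the shortcut has length at most $t'-t+3$. Consider the broken geodesic with vertices
\[
q(-L,z),\quad q(0,z),\quad q(1,z'),\quad q(L+1,z').
\]
Its length is at most $2L+t'-t+3$. By (N3), the function $B$ increases along it by at least $2L+t'-t-1$. Since $B$ is $1$-Lipschitz, it increases by at least $l-4$ along every subpath of length $l$. So the end points of such a subpath have distance at least $l-4$.

A subpath of $\hat\gamma$ of length less than $L$ is either a geodesic or is contained in one of these broken geodesics. The first claim now follows from Lemma \ref{L:Morse}.

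Suppose that a Reeb path $\gamma$ runs from an exit point of $\Pt$ to an entrance point $\Phit(0,z)$. Its end points are within distance $1$ of $A$. By the first claim and convexity, $\hat\gamma$ stays within distance $R+1$ of $A$. But its last free segment has length at least $L$, and so contains $q(-L,z)$. This contradicts (N4).
\end{proof}

\subsection{Paths that avoid the plug of the axis}
We next show that a path coming from outside cannot advance far without entering $\Pt$. We begin with geodesics.

\begin{lemma}\label{L:free}
There is $C_1\ge L$ with the following property. Let $c:[0,T]\to\Mt$ be a geodesic segment with advance at least $C_1$, whose velocity vectors avoid $\Pt$. Then $c([0,L])$ is within distance $1$ of $A$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $c_j$ whose advances tend to infinity. Applying powers of $\Delta_a$, we may assume that $\sigma(c_j(0))\in[0,\ell]$. By (G1) there are times $s_j$ with $d(c_j(s_j),a(0))\le K+\ell$. Pass to a subsequence such that $\dot c_j(s_j)\to v$ and $s_j\to s_\infty\in[0,\infty]$. After time $s_j$ the advance of $c_j$ still tends to infinity, so $v\in W^s$ by (G1).

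The orbit $\phi_g^s(v)$, $s>-s_\infty$, avoids the open set $\Pt$, and by (G2) we have $\sigma\ge-K$ along it. By Lemma \ref{L:box}(ii), a complete orbit in $W^s$ either passes through $\Pt$ or equals $\dot a(\R)$, and on the latter $\sigma$ is unbounded below. Hence $s_\infty<\infty$.

Thus $\dot c_j(0)$ converges to a vector in $W^s$ whose forward orbit avoids $\Pt$. This vector lies in $\dot a(\R)$ or in $\Phit([1,\infty)\times\Zt)$. By Lemma \ref{L:box}(iii) its geodesic ray stays within distance $1/2$ of $A$. So $c_j$ is not a counterexample for large $j$.
\end{proof}

\begin{lemma}\label{L:avoid}
There is $C_2>0$ with the following property. Let $\gamma:[0,T]\to\Mt$ be a Reeb path that avoids $\Pt$ and has advance $N\ge C_2$. Then $d(\gamma(0),A)\le1$, and $\gamma$ begins with a piece of a free segment whose advance is at least $N-C_2$.
\end{lemma}

\begin{proof}
We assume throughout that $N$ is large. Two observations about a plug $\Delta\Pt\ne\Pt$ will be used. First, by (G3), $\sigma$ varies by at most $K+2$ on the $1$-neighborhood of $\Delta A$. This neighborhood contains all passages through $\Delta\Pt$ and their shortcuts. Second:
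\begin{enumerate}[label=($*$)]
\item The geodesic segment of length $L$ that follows an exit from $\Delta\Pt$ does not stay within distance $R'$ of $A$.
\end{enumerate}
Indeed, $\sigma$ would otherwise vary by at least $L-2R'>K+2$ on this segment, although by (N2) it lies within distance $1$ of $\Delta A$.

If $\gamma$ begins or ends inside a plug, remove these incomplete passages. This changes the advance by at most $2K+4$. Let $\hat\gamma$ be the straightening of what remains. By (G1) and Lemma \ref{L:straight}, $\hat\gamma$ contains a point $q_1$ within $K+R$ of the projection of its final point to $A$. For the same reason, the part of $\hat\gamma$ before $q_1$ contains a point $q_0$ within $K+R$ of the projection of its initial point. The subpath from $q_0$ to $q_1$ has advance at least $N-C$. By Lemma \ref{L:straight} and convexity it stays within distance $R'$ of $A$.

Remove the last $L$ units of length from this subpath. By ($*$), the rest contains no final point of a shortcut. So it consists of a piece of a free segment followed by a piece of a shortcut, either of which may be absent. The piece of a shortcut has advance at most $K+2$. Hence the piece of a free segment has advance at least $N-C$. Extend it backwards to the beginning of its free segment, and call the result $c$. By (G2), $c$ still has advance at least $N-C$.

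By Lemma \ref{L:free}, the first $L$ units of $c$ are within distance $1\le R'$ of $A$. By ($*$), $c$ does not begin at the exit from a plug. So it begins at time $0$ of the original path $\gamma$, and both claims follow.
\end{proof}

\subsection{Proof of Theorem \ref{T:retreat}}
Let $N\ge C_2$. Since $d(\gamma(0),A)>1$, the path starts outside $\Pt$, and by Lemma \ref{L:avoid} it enters $\Pt$. By Lemma \ref{L:straight} it does so only once. Let $[s_1,s_2]$ be the closure of the time interval spent in $\Pt$, and put $\tau:=s_2-s_1$. Write $N=N_1+N_2+N_3$ for the advances before, during and after this interval.

Lemma \ref{L:avoid} gives $N_1<C_2$. Since Reeb paths have bounded speed, $N_2\le C\tau$. We claim that also
\begin{equation}\label{E:N3}
N_3\le C\tau+C .
\end{equation}
We may assume $N_3\ge C_2+K$. Then the trajectory leaves the plug at some $v=\Phit(1,z)$. By Lemma \ref{L:avoid}, a geodesic segment with initial vector $v$ has advance $N'\ge N_3-C_2$. By (G1) it passes within $K$ of the point $a(\sigma(\pi v)+N')$. The ray from $\pi v$ to $a^+$ is within distance $1$ of this point at time $N'$, because $d(\pi v,A)\le1$. The curvature is bounded above by a negative constant, so by comparison the angle between these two geodesics at $\pi v$ is at most $Ce^{-\kappa N'}$. Together with \eqref{E:P3} and (N5) this gives
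\[
\kappa e^{-C\tau}\le\dist(z,\Zt)\le C\dist(v,W^s)\le Ce^{-\kappa N_3},
\]
and \eqref{E:N3} follows.

Adding the three bounds, we find $\tau\ge\kappa N-C$. By (N2) we have $|\sigma-t|\le2$ on the closure of $\Pt$. So by \eqref{E:P1} there is $s\in[s_1,s_2]$ with
\[
\sigma(\gamma(s))\le\sigma(\gamma(s_1))-\kappa\tau+C\le\sigma(\gamma(0))-\kappa N+C .
\]
At this time $d(\gamma(s),A)\le1$. Let $\kappa_*$ be half of the last constant $\kappa$, and choose $C_*$ large enough to absorb the additive constant. \qed

\section{Proof of the main results}\label{S:main}
Let $S$ be the hypersurface of Section \ref{S:construction}. For $\Delta\in\Gamma$ put $\sigma_\Delta:=\sigma\circ\Delta^{-1}$. By equivariance, Theorem \ref{T:retreat}, (G1) and (G2) hold with $\Delta A$ and $\sigma_\Delta$ in place of $A$ and $\sigma$.

\begin{proof}[Proof of Theorem \ref{T:1}]
The statements about $f$ are (N1) and \eqref{E:Holder}. Let $c:\R\to\Mt$ be a geodesic whose orbit is dense in $S_gM$, and suppose that a Reeb path $\gamma$ is within Hausdorff distance $H<\infty$ of it. Fix $N>K$ so large that
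\begin{equation}\label{E:choiceN}
N-2H\ge C_*,\qquad\kappa_*(N-2H)>K+2H .
\end{equation}
Call an ordered pair $(u,u')$ of times on a geodesic $c$ \textit{obstructing} if for some $\Delta\in\Gamma$
\[
d(c(u),\Delta A)>K+H\qquad\text{and}\qquad\sigma_\Delta(c(u'))-\sigma_\Delta(c(u))>N .
\]
A geodesic asymptotic to $a^+$ and different from $A$ has an obstructing pair with $u<u'$, and its reverse has one with $u>u'$. These conditions are open and $\Gamma$-invariant. Since the orbit of $c$ is dense, $c$ has obstructing pairs of both kinds. Fix one of each.

The nearest point projection of $\gamma$ to $c$ is continuous and unbounded in both directions of $c$. So it crosses, in one direction or the other, an interval containing all four times. Hence for one of the two pairs $(u,u')$ there are $s<s'$ with
\[
d(\gamma(s),c(u))\le H,\qquad d(\gamma(s'),c(u'))\le H .
\]
Reversing $c$ if necessary, assume $u<u'$. Let $\Delta$ belong to this pair. We claim that
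\begin{equation}\label{E:lower}
\sigma_\Delta\ge\sigma_\Delta(c(u))-K\qquad\text{on all of }c .
\end{equation}
On $[u,u']$ this is (G2). For $u''>u'$, (G2) applied to $c|_{[u,u'']}$ gives $\sigma_\Delta(c(u''))\ge\sigma_\Delta(c(u'))-K$, which suffices. By (G1), $c$ comes within $K$ of $\Delta A$ between $u$ and $u'$. So by convexity its distance to $\Delta A$ exceeds $K$ on $(-\infty,u]$, and (G1) shows that $\sigma_\Delta$ varies by at most $K$ there. This proves \eqref{E:lower}.

It follows that $\sigma_\Delta\ge\sigma_\Delta(c(u))-K-H$ on all of $\gamma$. On the other hand, $\gamma|_{[s,s']}$ starts at distance more than $K\ge1$ from $\Delta A$, and $\sigma_\Delta$ increases by at least $N-2H$ along it. By Theorem \ref{T:retreat} it contains a point with
\[
\sigma_\Delta\le\sigma_\Delta(c(u))+H-\kappa_*(N-2H).
\]
This contradicts \eqref{E:choiceN}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:2}]
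Suppose that $F:\Lambda\to S_gM$ is as in (M2). Choose $z\in\Lambda$ such that $F(z)$ has a dense orbit. Restrict the homotopy from $\pi$ to $\pi\circ F$ to the trajectory of $z$, and lift it to a map $\R\times[0,1]\to\Mt$. Since $\Lambda$ is compact, the images of the segments $\{s\}\times[0,1]$ have uniformly bounded diameter. One boundary curve is a Reeb path. The image of the other is a complete geodesic whose orbit is dense. So this geodesic is shadowed, contrary to Theorem \ref{T:1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:3}]
(a) Suppose that $d(q,\Delta A)>1$, and that a Reeb path $\gamma$ starting at $q$ converges to $\Delta a^+$. Then $\sigma_\Delta\circ\gamma$ tends to $+\infty$, and in particular it is bounded below. This contradicts Theorem \ref{T:retreat}, applied to long initial pieces of $\gamma$. Only finitely many translates of $A$ come within distance $1$ of $q$. The orbit $\Gamma a^+$ is dense in the sphere $\partial\Mt$, and remains so after finitely many points are removed.

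\medskip
(b) Choose $q$ with $d(q,A)=2$ and $\sigma(q)=0$, and put $q':=a(N)$ with $N\ge C_*$. Then $N\le d(q,q')\le N+2$, and $\sigma\ge-K$ on $[q,q']$ by (G2). By Theorem \ref{T:retreat}, every Reeb path from $q$ to $q'$ contains a point with $\sigma\le-\kappa_*N$. Its distance from $[q,q']$ is at least $\kappa_*N-K$, which exceeds $\frac12\kappa_*d(q,q')$ for large $N$.

\medskip
(c) Write $d_\Delta:=d(o,\Delta A)$. For an integer $j\ge1$, let $O_j$ be the set of those $\xi\in\partial\Mt$ for which there is $\Delta\in\Gamma$ with $d_\Delta\ge j$ such that
\[
\sigma_\Delta-\sigma_\Delta(o)\ge j\,d_\Delta
\]
at all points of $\Mt$ in some neighborhood of $\xi$ in $\Mt\cup\partial\Mt$. The set $O_j$ is open. It contains $\Delta a^+$ whenever $d_\Delta\ge j$, so it is dense. We show that the residual set $\bigcap_jO_j$ has the required property.

Let $\xi$ belong to this set, with corresponding elements $\Delta_j$, and abbreviate $\sigma_j:=\sigma_{\Delta_j}$ and $d_j:=d_{\Delta_j}$. Let $\gamma$ be a Reeb path converging to $\xi$. For large $j$, Theorem \ref{T:retreat} applies to a long initial piece of $\gamma$. It gives a point $q_j=\gamma(s_j)$ within distance $1$ of $\Delta_jA$ such that
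\[
l_j:=\sigma_j(o)-\sigma_j(q_j)\ge\kappa_*\,j\,d_j-(1+\kappa_*)\,d(o,\gamma(0)).
\]
Thus $l_j\to\infty$ and $d_j/l_j\to0$. We have $l_j\le d(o,q_j)\le d_j+l_j+1$, and in particular $s_j\to\infty$. By (G2), $\sigma_j\ge\sigma_j(o)-K$ on the ray $[o,\xi)$. Therefore
\[
1\ge\frac{d\big(q_j,[o,\xi)\big)}{d(q_j,o)}\ge\frac{l_j-K}{d_j+l_j+1}\longrightarrow1 .
\]
This completes the proof.
\end{proof}

\end{document}
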